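\documentclass[11pt,english]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\exstar}{\ex^*}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Rainbow subdivisions from rainbow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that, for each fixed $m \ge 3$, the number of edges that forces a rainbow subdivision of $K_m$ in a properly edge-coloured $n$-vertex graph is within a constant factor of the number that forces a rainbow cycle. Consequently, the question of Jiang, Letzter, Methuku and Yepremyan of whether $O(n\log n)$ edges force a rainbow clique subdivision is equivalent to the rainbow cycle problem of Keevash, Mubayi, Sudakov and Verstra\"ete. We also show that the threshold is $\Theta(n \log n)$ if a colour is allowed to appear twice on a single path of the subdivision. The proofs are based on random sampling and use no expansion.
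\end{abstract}

\section{Introduction} \label{sec:intro}

An edge-colouring is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if no colour occurs on two of its edges. For a family of graphs $\mathcal H$, the \emph{rainbow Tur\'an number} $\exstar(n,\mathcal H)$ is the largest number of edges in a properly edge-coloured $n$-vertex graph that has no rainbow member of $\mathcal H$. We write $\C$ for the family of all cycles and $\T(H)$ for the family of subdivisions of a graph $H$.

Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}, who introduced these numbers in 2007, observed that the hypercube, with each edge coloured by its direction, has no rainbow cycle. Thus $\exstar(n,\C)=\Omega(n\log n)$, and they asked whether this is tight. The upper bound was improved by Das, Lee and Sudakov \cite{DLS}, Janzer \cite{Janzer}, Tomon \cite{Tomon}, Janzer and Sudakov \cite{JS}, and Kim, Lee, Liu and Tran \cite{KLLT}. The best known bound is the following; a short proof was recently found by Lin \cite{Lin}.

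\begin{theorem}[Alon, Buci\'c, Sauermann, Zakharov, Zamir \cite{ABSZZ}] \label{thm:ABSZZ}
There is a constant $C$ such that $\exstar(n,\C)\le Cn\log n\log\log n$ for all $n\ge 3$.
\end{theorem}

A parallel line of work seeks a rainbow version of Mader's theorem \cite{Mader} that $O_m(n)$ edges force a subdivision of $K_m$. For fixed $m$, Jiang, Methuku and Yepremyan \cite{JMY} bounded $\exstar(n,\T(K_m))$ by $ne^{O(\sqrt{\log n})}$. Jiang, Letzter, Methuku and Yepremyan \cite{JLMY} reduced this to $n(\log n)^{53}$ and asked whether the truth is $O(n\log n)$. The exponent $53$ was lowered to $6+o(1)$ by Tomon \cite{Tomon} and to $2+o(1)$ by Wang \cite{Wang}. Most recently, Kuang and Wang \cite{KW} obtained the bound $O(m^2 n\log n(\log\log n)^6)$.

So far, methods developed for cycles have had to be adapted to subdivisions one at a time, and the bounds for subdivisions have lagged behind. Our main result shows that the two extremal functions have the same order of magnitude.

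\begin{theorem} \label{thm:main}
Let $H$ be a graph with $k$ edges and no isolated vertices, and suppose that $H$ contains a cycle. Then, for every $n\ge 2$,
\[
    \exstar(n,\C)\le \exstar(n,\T(H))\le 10^6k^2\cdot\exstar(n,\C).
\]
\end{theorem}

Mader's theorem can be read as saying that, without colours, a fixed clique subdivision costs only a constant factor more than a cycle. Theorem~\ref{thm:main} is the exact rainbow analogue of this statement. It does not determine $\exstar(n,\C)$, and we do not settle the question from \cite{KMSV}. It does show that the question from \cite{JLMY} is the same question.

\begin{corollary} \label{cor:equivalence}
The following statements are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
    \item $\exstar(n,\C)=O(n\log n)$.
    \item $\exstar(n,\T(K_m))=O(n\log n)$ for some $m\ge 3$.
    \item There is a constant $C$ such that $\exstar(n,\T(K_m))\le Cm^4n\log n$ for all $m\ge3$ and $n\ge2$.
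\end{enumerate}
\end{corollary}

Every upper bound for cycles now carries over to subdivisions. For example, Theorem~\ref{thm:ABSZZ} gives the following, which improves the bound of \cite{KW} when $m$ is fixed.

\begin{corollary} \label{cor:bound}
There is a constant $C$ such that, for all $m,n\ge 3$, every properly edge-coloured $n$-vertex graph with at least $Cm^4n\log n\log\log n$ edges contains a rainbow subdivision of $K_m$ whose paths have length at most $C\log n\log\log n$.
\end{corollary}

Our second result answers the question from \cite{JLMY} affirmatively, with no assumption on $\exstar(n,\C)$, once the rainbow condition is slightly relaxed. Call a subdivision of $H$ \emph{nearly rainbow} if the paths that replace the edges of $H$ are pairwise colour-disjoint and no colour appears more than twice.

\begin{theorem} \label{thm:twice}
Let $H$ be a graph with $k\ge1$ edges and no isolated vertices, and let $n\ge2$. Every properly edge-coloured $n$-vertex graph with at least $10^6k^2n\log n$ edges contains a nearly rainbow subdivision of $H$ whose paths have length at most $10^6\log n$.

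If $H$ contains a cycle, then there are properly edge-coloured $n$-vertex graphs with $\Omega(n\log n)$ edges and no nearly rainbow subdivision of $H$.
\end{theorem}

Both theorems follow from a stronger statement about rooted subdivisions (Theorem~\ref{thm:rooted}).

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelims} collects two standard tools. In Section~\ref{sec:systems} we introduce an auxiliary graph and bound its number of edges. Section~\ref{sec:sampling} contains the sampling argument, and the main results are deduced in Section~\ref{sec:main-proof}. We close with some remarks in Section~\ref{sec:conc}. All logarithms are to the base $2$.

\section{Overview of the proofs} \label{sec:overview}

A \emph{cherry} is a path $xvy$ of length two; $v$ is its \emph{centre}. A \emph{bypass} of this cherry is an $x,y$-path that avoids $v$ and the colours of $xv$ and $vy$. Thus a cherry lies on a rainbow cycle exactly when it has a rainbow bypass.

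Our main idea is that an upper bound on $\exstar(n,\C)$ improves itself. If the degrees in $G$ are much larger than $\exstar(n,\C)/n$, then not only does $G$ have a rainbow cycle, but most of its cherries have a rainbow bypass. To see why, suppose that many cherries have none. Assign a random label to each colour, keep those cherries without a rainbow bypass whose two colours get the same label, and replace each of them by an edge joining its ends. After some cleaning, the labels properly colour this auxiliary graph, whose average degree is comparable to that of $G$. So it has a rainbow cycle, which corresponds to a rainbow closed walk in $G$. The walk may revisit vertices, but its shortest closed subwalk is a rainbow cycle that contains one of our cherries, a contradiction.

We then run this argument inside a random set of vertices and a random set of colours. Whether a cherry has a bypass through these sets is independent of whether the cherry's own vertices and colours are chosen. Hence the conclusion holds for a typical cherry of $G$, not only for those that survive the sampling. This resembles the sampling lemma for spanning forests of Karger, Klein and Tarjan \cite{KKT}.

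Finally, we split the vertices and the colours into many random classes, as in Tomon's work on rainbow subdivisions \cite{Tomon}. For a suitable vertex $v$, most pairs of neighbours of $v$ are joined by a rainbow path inside most classes. Paths from different classes cannot interfere with each other, so the subdivision can be built greedily.

For Theorem~\ref{thm:twice} only the bound on the auxiliary graph changes. There we count monotone paths, in the spirit of the path-counting arguments of \cite{KMSV,HKMMS}.

\section{Preliminaries} \label{sec:prelims}

For $g\ge3$, let $\C_g$ be the family of cycles of length at most $g$. A walk is \emph{rainbow} if its steps have pairwise distinct colours. The \emph{interior} of a path consists of its vertices other than its ends.

We need only a weak form of regularity.

\begin{lemma} \label{lem:regular}
Let $d\ge1$ be an integer. Every $n$-vertex graph with at least $2dn$ edges has a bipartite subgraph with non-empty parts $A$ and $B$ such that $|A|\ge|B|$ and every vertex of $A$ has degree exactly $d$.
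\end{lemma}

\begin{proof}
Take a bipartite subgraph with at least $dn$ edges, and repeatedly delete vertices of degree less than $d$. This removes fewer than $dn$ edges, so a non-empty bipartite graph of minimum degree at least $d$ remains. Let $A$ be its larger part, and keep exactly $d$ edges at each vertex of $A$.
\end{proof}

We also use the following correlation inequality. An event concerning a random subset is \emph{decreasing} if it continues to hold when elements are removed from the subset.

\begin{lemma}[Harris \cite{Harris}] \label{lem:harris}
Form a random subset of a finite set by including its elements independently. Then any two decreasing events $\mathcal E$ and $\mathcal F$ satisfy $\Pr(\mathcal E\cap\mathcal F)\ge\Pr(\mathcal E)\Pr(\mathcal F)$.
\end{lemma}

\section{Cherries without bypasses} \label{sec:systems}

In this section we define the auxiliary graph and show that it is sparse if its cherries have no suitable bypasses.

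\begin{definition} \label{def:system}
Let $G$ be a properly edge-coloured graph. A \emph{cherry system in $G$ with $N$ labels} consists of a loopless multigraph $\Gamma$, a map $\pi:V(\Gamma)\to V(G)$, and, for each edge $e=\alpha\beta$ of $\Gamma$, a \emph{label} in $[N]$ and a cherry $K_e=\pi(\alpha)\,v_e\,\pi(\beta)$ of $G$, such that
\begin{enumerate}[label=\rm(S\arabic*)]
    \item \label{itm:proper} distinct edges of $\Gamma$ with a common vertex have different labels;
    \item \label{itm:disjoint} if $e$ and $f$ have different labels, then $K_e$ and $K_f$ have no colour in common.
\end{enumerate}
The \emph{trace} of a walk $\alpha_0e_1\alpha_1\ldots e_j\alpha_j$ in $\Gamma$ is the walk $\pi(\alpha_0)\,v_{e_1}\,\pi(\alpha_1)\ldots v_{e_j}\,\pi(\alpha_j)$ in $G$.
\end{definition}

The two edges of a cherry have different colours. So, by \ref{itm:disjoint}, a walk with distinct labels has a rainbow trace. The next lemma is what lets us ignore repeated vertices.

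\begin{lemma} \label{lem:loop}
Consider a walk in a cherry system whose $j$ edges have distinct labels. If its trace is not a path, then one of its cherries has a rainbow bypass of length at most $2j-2$.
\end{lemma}

\begin{proof}
Write the trace as $u_0u_1\ldots u_{2j}$. The cherries of the walk are the paths $u_{i-1}u_iu_{i+1}$ with $i$ odd. Choose $a<b$ with $u_a=u_b$ and $b-a$ as small as possible. The trace is rainbow, so it does not repeat an edge, and hence $b-a\ge3$. By minimality, $u_au_{a+1}\ldots u_b$ is a cycle, and it is rainbow.

Let $i$ be the odd one of $a+1$ and $a+2$. Then $a<i<b$, so the cherry $u_{i-1}u_iu_{i+1}$ lies on this cycle. Deleting $u_i$ from the cycle leaves the required bypass.
\end{proof}

To prove our two theorems together, we fix integers $n\ge2$ and $g\ge3$ and work in one of the following two settings. Each specifies a number $D$ and a class of \emph{admissible} paths. In both settings we put
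\begin{equation} \label{eq:parameters}
    M=\lceil 2000D\rceil \qquad\text{and}\qquad N=10M.
\end{equation}
\begin{description}
    \item[Setting A.] $D=\frac2n\exstar(n,\C_g)$. A path is admissible if it is rainbow and has length at most $2\min\{g,N\}$.
    \item[Setting B.] $D=\log n$. A path is admissible if it uses each colour at most twice and has length at most $4N$.
\end{description}
A tree shows that $\exstar(n,\C_g)\ge n-1$. So in both settings $D\ge1$, and therefore $M\le2001D$.

\begin{lemma} \label{lem:sparse}
Work in either setting. Let $G$ be a properly edge-coloured graph, and let $\Gamma$ be a cherry system in $G$ with $N$ labels and $s\le n$ vertices. If no cherry of $\Gamma$ has an admissible bypass in $G$, then $e(\Gamma)\le Ds$.
\end{lemma}

\begin{proof}
We may assume that $s\ge1$.

\medskip\noindent\emph{Setting A.}
Suppose that $\Gamma$ has a closed walk with $j$ edges of distinct labels, where $2\le j\le g$. Then $j\le N$ and the trace is not a path, so Lemma~\ref{lem:loop} gives an admissible bypass, a contradiction. Parallel edges have different labels by \ref{itm:proper}, so the case $j=2$ shows that $\Gamma$ is a simple graph.

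The labels therefore form a proper edge-colouring of $\Gamma$ with no rainbow member of $\C_g$. Taking $\lfloor n/s\rfloor\ge\frac{n}{2s}$ disjoint copies of $\Gamma$ and adding isolated vertices, we get $\exstar(n,\C_g)\ge\frac{n}{2s}e(\Gamma)$. That is, $e(\Gamma)\le Ds$.

\medskip\noindent\emph{Setting B.}
For $\alpha\in V(\Gamma)$ and $0\le i\le N$, let $U_i(\alpha)$ be the set of vertices that can be reached from $\alpha$ by a walk, possibly of length zero, whose labels are strictly decreasing and at most $i$. Thus $U_0(\alpha)=\{\alpha\}$. If no edge at $\alpha$ has label $i$, then $U_i(\alpha)=U_{i-1}(\alpha)$. If $e=\alpha\beta$ has label $i$, then \ref{itm:proper} gives
\begin{equation} \label{eq:union}
    U_i(\alpha)=U_i(\beta)=U_{i-1}(\alpha)\cup U_{i-1}(\beta).
\end{equation}

We claim that this union is disjoint. Otherwise there are walks $P$ from $\alpha$ and $Q$ from $\beta$ that end at the same vertex, each with strictly decreasing labels smaller than $i$. The walk that crosses $e$ from $\beta$ to $\alpha$ and then follows $P$ has distinct labels. Its trace is a path, since otherwise Lemma~\ref{lem:loop} would give an admissible bypass. In particular, the trace of $P$ avoids $v_e$. By symmetry, so does the trace of $Q$.

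The traces of $P$ and $Q$ are rainbow, have length at most $2N$ each, end at the same vertex, and avoid the colours of $K_e$ by \ref{itm:disjoint}. Their union therefore contains an admissible bypass of $K_e$. This contradiction proves the claim.

Let $\Phi_i=\sum_{\alpha}\log|U_i(\alpha)|$. For positive $a$ and $b$ we have $2\log(a+b)\ge\log a+\log b+2$. The edges with label $i$ form a matching, so by \eqref{eq:union} and the claim, $\Phi_i-\Phi_{i-1}$ is at least twice their number. Summing over $i$ gives $2e(\Gamma)\le\Phi_N-\Phi_0\le s\log s\le Ds$.
\end{proof}

\section{Bypasses in random subgraphs} \label{sec:sampling}

Given a set $W$ of vertices and a set $S$ of colours, say that $(W,S)$ \emph{serves} a cherry if the cherry has an admissible bypass whose interior lies in $W$ and whose colours lie in $S$. The cherry itself need not have any vertex in $W$ or any colour in $S$. The following lemma is the main step of the proof.

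\begin{lemma} \label{lem:sampling}
Work in either setting. Let $r\ge10$ be an integer and let $d=r^2M$. Let $G$ be a properly edge-coloured bipartite graph on at most $n$ vertices, with non-empty parts $A$ and $B$, such that $|A|\ge|B|$ and every vertex of $A$ has degree $d$.

Form $W$ and $S$ by including each vertex and each colour, respectively, with probability $1/r$, all independently. For a cherry $K$, let $\varphi(K)$ be the probability that $(W,S)$ does not serve $K$. Then the average of $\varphi(K)$ over all cherries with centre in $A$ is at most $\frac1{16}$.
\end{lemma}

\begin{proof}
The degrees in $B$ may be large, so we first split its vertices. For each $x\in B$, partition the edges at $x$ into $\lceil\deg(x)/d\rceil$ \emph{bundles} of size at most $d$, and call $x$ the \emph{root} of these bundles. Every edge lies in exactly one bundle. The number of bundles is at most
\begin{equation} \label{eq:bundles}
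    \sum_{x\in B}\left(\frac{\deg(x)}{d}+1\right)=|A|+|B|\le\min\{n,\,2|A|\}.
\end{equation}

Give each colour a uniformly random label in $[N]$, independently of the other colours and of $(W,S)$. The label of an edge is the label of its colour. Let $G'$ be the subgraph of $G$ with vertex set $W$ that consists of all edges inside $W$ with colours in $S$.

Let $K=xvy$ be a cherry with $v\in A$, and let $\alpha$ and $\beta$ be the bundles that contain $xv$ and $yv$. A \emph{rival} of $K$ is an edge of $G$, other than $xv$ and $yv$, that lies in $\alpha\cup\beta$ or is incident to $v$. We say that $K$ is \emph{selected} if the following three events occur.
\begin{enumerate}[label=$\mathcal E_{\arabic*}$:]
    \item Both edges of $K$ lie in $G'$, and they have the same label.
    \item No rival of $K$ that lies in $G'$ has the same label as $xv$.
    \item $(W,S)$ does not serve $K$.
\end{enumerate}

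\begin{claim} \label{claim:selected}
The probability that $K$ is selected is at least $\varphi(K)/(2r^5N)$.
\end{claim}

\begin{proof}
The cherry has three vertices and two colours, so $\Pr(\mathcal E_1)=1/(r^5N)$.

Next we bound $\Pr(\mathcal E_2\mid\mathcal E_1)$. There are at most $3d$ rivals, and each has an end outside $\{x,v,y\}$. Since the colouring is proper, at most two rivals share a colour with $K$: possibly one at $x$ with the colour of $yv$, and one at $y$ with the colour of $xv$. Given $\mathcal E_1$, each of these lies in $G'$ with probability $1/r$. Every other rival lies in $G'$ and has the label of $xv$ with conditional probability $1/(r^2N)$. Hence
\[
    \Pr(\mathcal E_2\mid\mathcal E_1)\ge1-\frac2r-\frac{3d}{r^2N}=1-\frac2r-\frac3{10}\ge\frac12.
\]

The interior of a bypass of $K$ avoids $x$, $v$ and $y$, and a bypass uses neither colour of $K$. So $\mathcal E_3$ depends only on which of the \emph{other} vertices and colours are chosen. In particular, conditional on $\mathcal E_1$ and on all the labels, $\mathcal E_3$ still has probability $\varphi(K)$. Under this conditioning, the other vertices and colours are still chosen independently, and both $\mathcal E_2$ and $\mathcal E_3$ are decreasing events. Applying Lemma~\ref{lem:harris} and averaging over the labels, we obtain
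\[
    \Pr(\mathcal E_2\cap\mathcal E_3\mid\mathcal E_1)\ge\Pr(\mathcal E_2\mid\mathcal E_1)\,\varphi(K)\ge\frac{\varphi(K)}2. \qedhere
\]
\end{proof}

Define a multigraph $\Gamma$ whose vertices are the bundles with roots in $W$, and let $\pi$ send each bundle to its root. For each selected cherry, add an edge between the two bundles that contain its edges, and give this edge the common label of the cherry's edges. The two bundles have different roots, so $\Gamma$ has no loops.

\begin{claim} \label{claim:system}
$\Gamma$ is a cherry system in $G'$, and none of its cherries has an admissible bypass in $G'$.
\end{claim}

\begin{proof}
Selected cherries lie in $G'$ by $\mathcal E_1$. Property \ref{itm:disjoint} holds because the label of an edge is determined by its colour.

For \ref{itm:proper}, suppose that selected cherries $K=xvy$ and $K'$ have the same label and that $K'$ has an edge in the bundle containing $xv$. By $\mathcal E_2$ for $K$, this edge is $xv$. So $K'$ has centre $v$, and by $\mathcal E_2$ again its other edge is $yv$. Thus $K'=K$.

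Finally, a path in $G'$ has its interior in $W$ and its colours in $S$. So the last assertion follows from $\mathcal E_3$.
\end{proof}

By \eqref{eq:bundles}, $\Gamma$ has at most $n$ vertices. Thus Lemma~\ref{lem:sparse}, applied to $G'$, shows that $e(\Gamma)\le D|V(\Gamma)|$ for every outcome of the random choices. Taking expectations, and using Claim~\ref{claim:selected} and \eqref{eq:bundles}, we get
\[
    \frac{1}{2r^5N}\sum_K\varphi(K)\le\mathbb E\big[e(\Gamma)\big]\le D\cdot\mathbb E\big[|V(\Gamma)|\big]\le\frac{2D|A|}{r},
\]
where the sum is over cherries with centre in $A$. Since $N=10M$, this gives $\sum_K\varphi(K)\le40DMr^4|A|$. The number of these cherries is $|A|\binom d2\ge\frac13|A|d^2=\frac13M^2r^4|A|$. So the average of $\varphi(K)$ is at most $120D/M$, which is less than $\frac1{16}$ by \eqref{eq:parameters}.
\end{proof}

\section{Rooted subdivisions} \label{sec:main-proof}

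Let $H$ be a graph with $V(H)\subseteq V(G)$. A subdivision of $H$ in $G$ is \emph{rooted} if the path that replaces each edge $xy$ of $H$ has ends $x$ and $y$. We prove the following strengthening of our upper bounds.

\begin{theorem} \label{thm:rooted}
Let $n\ge2$, $k\ge1$ and $g\ge3$ be integers, and work in either setting. Let $G$ be a properly edge-coloured $n$-vertex graph with at least $5\cdot10^5k^2Dn$ edges. Then there is a set $Z\subseteq V(G)$ with $|Z|\ge2k$ and the following property. For every graph $H$ with $V(H)\subseteq Z$, at most $k$ edges and no isolated vertices, $G$ contains a rooted subdivision of $H$ which
\begin{itemize}
    \item in Setting A, is rainbow and has paths of length at most $\min\{4g,\,10^5D\}$;
    \item in Setting B, is nearly rainbow and has paths of length at most $10^6\log n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r=10k$ and $d=r^2M$. Since $M\le2001D$, we have $2dn=200k^2Mn\le e(G)$. By Lemma~\ref{lem:regular}, we may replace $G$ by a bipartite subgraph with non-empty parts $A$ and $B$, where $|A|\ge|B|$ and every vertex of $A$ has degree $d$. The values of $n$ and $D$ are left unchanged.

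Partition the vertices into sets $W_1,\ldots,W_r$ and the colours into sets $S_1,\ldots,S_r$, placing each vertex and each colour in a uniformly random part, independently. Each pair $(W_i,S_i)$ has the distribution considered in Lemma~\ref{lem:sampling}. By that lemma and averaging, we can fix the two partitions and a vertex $v\in A$ with the following property: among the $r\binom d2$ pairs $(K,i)$, where $K$ is a cherry with centre $v$ and $i\in[r]$, there are at most $\frac r{16}\binom d2$ for which $(W_i,S_i)$ does not serve $K$.

Let $X$ be the set of the $d$ neighbours of $v$. Call a pair $\{x,y\}\subseteq X$ \emph{good} if $(W_i,S_i)$ serves $xvy$ for at least $r/2=5k$ indices $i$, and \emph{bad} otherwise. There are at most $\frac18\binom d2$ bad pairs. Let $Z$ be the set of vertices of $X$ that lie in at most $d/4$ bad pairs. Counting incidences gives $|X\setminus Z|\cdot\frac d4\le\frac{d^2}{8}$, so $|Z|\ge d/2\ge2k$.

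Now let $H$ be as in the statement, and note that $|V(H)|\le2k$. For every edge $e=xy$ of $H$, there are at least $d/2-2\ge3k$ vertices $z\in X\setminus\{x,y\}$ for which both $\{x,z\}$ and $\{z,y\}$ are good. We can therefore greedily choose such a vertex $z_e$ for each $e$, so that the vertices $z_e$ are distinct and lie outside $V(H)$. Let
\[
    T=V(H)\cup\{z_e:e\in E(H)\},
\]
so that $|T|\le3k$. It remains to connect the good pairs $\{x,z_e\}$, where $e\in E(H)$ and $x\in e$. There are at most $2k$ of them.

At most $3k$ of the sets $W_i$ meet $T$. So for each of these pairs there are at least $5k-3k=2k$ indices $i$ such that $W_i\cap T=\emptyset$ and $(W_i,S_i)$ serves the corresponding cherry. Greedily assign distinct such indices to the pairs. Join each pair by an admissible path with interior in $W_i$ and colours in $S_i$, where $i$ is its index.

These paths are pairwise colour-disjoint, and their interiors are disjoint from each other and from $T$. Concatenating the two paths at each $z_e$ gives a rooted subdivision of $H$. In Setting A it is rainbow, and its paths have length at most $4\min\{g,N\}$. In Setting B it is nearly rainbow, and its paths have length at most $8N$. The stated bounds follow from $N\le20010D$.
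\end{proof}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every subdivision of $H$ contains a cycle, which gives the lower bound. For the upper bound, use Setting A with $g=\max\{n,3\}$. Then $\exstar(n,\C_g)=\exstar(n,\C)$, and so
\[
    5\cdot10^5k^2Dn=10^6k^2\exstar(n,\C).
\]
As $H$ has at most $2k$ vertices, we may identify $V(H)$ with a subset of the set $Z$ given by Theorem~\ref{thm:rooted}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:equivalence} and \ref{cor:bound}]
In Corollary~\ref{cor:equivalence}, the upper bound in Theorem~\ref{thm:main} shows that (i) implies (iii). Clearly (iii) implies (ii), and the lower bound in Theorem~\ref{thm:main} shows that (ii) implies (i).

Corollary~\ref{cor:bound} is Theorem~\ref{thm:rooted} in Setting A with $g=n$ and $k=\binom m2$, because $D=O(\log n\log\log n)$ by Theorem~\ref{thm:ABSZZ}.
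\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twice}]
The first statement follows from Theorem~\ref{thm:rooted} in Setting B.

For the second, take the hypercube of dimension $\lfloor\log n\rfloor$, colour its edges by direction, and add isolated vertices to reach $n$ vertices. This graph has at least $\frac n4\lfloor\log n\rfloor$ edges. Suppose that it contains a subdivision of $H$ with pairwise colour-disjoint paths. A cycle of $H$ gives a cycle in the hypercube made up of some of these paths; let $P$ be one of them. Every colour appears an even number of times on this cycle, and the colours of $P$ appear nowhere else on it. So every colour appears an even number of times on $P$. This forces the two ends of $P$ to coincide, a contradiction.
\end{proof}

\section{Conclusion} \label{sec:conc}

We have shown that $\exstar(n,\T(K_m))=\Theta(\exstar(n,\C))$ for every fixed $m\ge3$. Whether this common order of magnitude is $n\log n$ remains open. By Theorem~\ref{thm:main}, a negative answer would follow from graphs with $\omega(n\log n)$ edges that merely avoid rainbow subdivisions of one fixed clique, for instance graphs all of whose rainbow subgraphs are planar. Theorem~\ref{thm:twice} shows that the only obstacle to a positive answer is a colour used twice within a single path.

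Theorem~\ref{thm:rooted} also transfers bounds for short cycles. Janzer \cite{Janzer} proved that $\exstar(n,\{C_{2j}\})=O_j(n^{1+1/j})$ for every $j\ge2$. Taking $g=2j$, we see that $O_j(m^4n^{1+1/j})$ edges force a rainbow subdivision of $K_m$ whose paths have length at most $8j$.

Our dependence on $H$ is probably not optimal. We lose one factor of $k$ by splitting the colours and another by splitting the vertices, and for large $m$ the bound of Kuang and Wang \cite{KW} is better than Corollary~\ref{cor:bound}. Without colours, $O(m^2n)$ edges force a subdivision of $K_m$, by the theorems of Bollob\'as and Thomason \cite{BT} and of Koml\'os and Szemer\'edi \cite{KS}. This suggests the following question.

\begin{question}
Is there an absolute constant $C$ such that $\exstar(n,\T(K_m))\le Cm^2\cdot\exstar(n,\C)$ for all $m\ge3$ and $n\ge2$?
\end{question}

\end{document}
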